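\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Strongly linearly convex exhaustions from quadrics]
{Strongly linearly convex exhaustions\\ from finitely many quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Edigarian's theorem that every bounded $\C$-convex domain with $C^{1,\alpha}$ boundary, $\alpha>1/2$, can be exhausted by smooth strongly linearly convex domains. Instead of mollifying the boundary distance, we round the corners of a set defined by finitely many quadratic inequalities. The proof also gives Gupta's extension of the theorem, and it covers $C^1$ boundaries with a uniform interior ball condition.
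\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$ and $\langle z,w\rangle=\sum z_j\overline{w_j}$. A domain $D\subset\C^n$ is \emph{$\C$-convex} if its nonempty intersections with complex lines are connected and simply connected. It is \emph{weakly linearly convex} if every point of $\partial D$ lies on an affine complex hyperplane disjoint from $D$. We use one classical fact about these notions: \emph{every $\C$-convex domain is weakly linearly convex} \cite[Theorem~2.3.9]{APS}; see also \cite[\S1]{NT}.

For a real $C^2$ function $F$ write
\[
 \partial F(z)w=\sum_j F_{z_j}(z)w_j,\qquad
 F''(z;w)=\frac{d^2}{dt^2}F(z+tw)\Big|_{t=0}\quad(t\in\mathbb R).
\]
A bounded domain $G$ with $C^2$ defining function $F$ is \emph{strongly linearly convex} if
\begin{equation}\label{eq:slc}
 F''(z;w)>0\quad\text{whenever } z\in\partial G,\ |w|=1,\ \partial F(z)w=0.
\end{equation}
Here $F''=2L_F+2\operatorname{Re}Q_F$, where $L_F=\sum F_{z_j\bar z_k}w_j\overline{w_k}$ and $Q_F=\sum F_{z_jz_k}w_jw_k$. Replacing $w$ by $e^{i\theta}w$ shows that \eqref{eq:slc} is equivalent to the usual condition $L_F>|Q_F|$ on nonzero complex tangent vectors.

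Our aim is a simple proof of the following result.

\begin{theorem}[Edigarian \cite{Ed}]\label{thm:main}
Let $D\subset\C^n$ be a bounded $\C$-convex domain with boundary of class $C^{1,\alpha}$, where $1/2<\alpha\le1$. Then there are bounded strongly linearly convex domains $D_j$ with $C^\infty$ boundary such that $\overline{D_j}\subset D_{j+1}$ and $\bigcup_j D_j=D$.
\end{theorem}

\subsection*{Previous results}
The question whether every bounded $\C$-convex domain has such an exhaustion goes back to Aizenberg; see \cite{Ed} for the history. Jacquet answered it for $C^2$ boundaries \cite{J06}. For $C^1$ boundaries with a uniform interior ball condition he obtained strictly $\C$-convex approximating domains with $C^1$ boundary \cite[Theorem~3.2.4]{J08}. Explicit exhaustions are known for the symmetrized bidisc \cite{PZ} and for the tetrablock, pentablock and hexablock \cite{Ed2}. Gupta \cite{Gu} extended Theorem~\ref{thm:main} to $C^1$ boundaries whose unit normal has modulus of continuity $o(\sqrt t)$.

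The two proofs of Theorem~\ref{thm:main} known to us, \cite{Ed} and \cite{Gu}, follow the same plan. They prove a second-difference inequality for the squared boundary distance at its points of differentiability, and mollify it at a suitable scale. They bound the resulting error by a two-point gradient estimate and a variance identity. Finally they absorb that error by means of a strictification lemma.

\subsection*{What is new}
Our proof has no mollification, and hence no error term to estimate or absorb. The distance function is never differentiated. The defining function is a finite sum $\sum\chi(r_j)$, where $\chi$ is a convex cutoff and the $r_j$ are quadratic polynomials chosen by compactness. Condition \eqref{eq:slc} then follows from the triangle inequality.

The argument also shows that no boundary regularity is needed beyond one property of nearest points. Put
\[
 \delta(z)=\dist(z,\partial D),\qquad
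 P(z)=\{p\in\partial D:|z-p|=\delta(z)\}.
\]

\begin{theorem}\label{thm:crit}
Let $D\subset\C^n$ be a weakly linearly convex domain contained in a ball of radius $R$. Suppose that
\begin{equation}\label{eq:hyp}
 \diam P(z)\le\frac{\delta(z)^2}{6R}
\end{equation}
for all $z\in D$ with $\delta(z)$ sufficiently small. Then the conclusion of Theorem~\ref{thm:main} holds for $D$.
\end{theorem}

Several ingredients come from earlier work. Perturbing the squared distance by a multiple of $1+|z|^2$ is Jacquet's idea, and it motivates our choice of quadrics. The formula \eqref{eq:min} for $\delta$ is also the starting point of \cite{Ed}, and the computation in Section~\ref{sec:reduction} is a one-point version of the one behind \cite[Lemma~2.2]{Ed}. Rounding corners by a sum of convex cutoffs is a standard device in convex geometry; see, for example, \cite{Gh}. No result from these papers is assumed.

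\section{Theorem \ref{thm:crit} implies Theorem \ref{thm:main}}\label{sec:reduction}

Let $D$ be as in Theorem~\ref{thm:main}. It is weakly linearly convex, and its outward unit normal $N$ satisfies $|N(p)-N(q)|\le M|p-q|^\alpha$ for some $M$. Let $z\in D$ and let $p,q\in P(z)$ be distinct. Then $p=z+\delta(z)N(p)$ and $q=z+\delta(z)N(q)$, so
\[
 |p-q|=\delta(z)\,|N(p)-N(q)|\le M\delta(z)\,|p-q|^\alpha.
\]
Square, divide by $|p-q|$, and use $|p-q|\le2\delta(z)$ to get
\[
 |p-q|\le M^2\bigl(2\delta(z)\bigr)^{2\alpha-1}\,\delta(z)^2 .
\]
Since $2\alpha-1>0$, this gives \eqref{eq:hyp} when $\delta(z)$ is small. \qed

\section{Proof of Theorem \ref{thm:crit}}

Condition \eqref{eq:hyp} is invariant under translations and dilations, so we assume that $R=1$ and $|z|<1$ on $D$. It suffices to find, for each nonempty compact $K\subset D$, a strongly linearly convex domain $G$ with $C^\infty$ boundary such that $K\subset G$ and $\overline G\subset D$. Indeed, we can then choose inductively $D_{j+1}\supset\overline{D_j}\cup\{z\in D:\delta(z)\ge1/j\}$.

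Enlarging $K$, we assume that it is connected. Fix $\eps>0$ so small that $\delta\ge3\eps$ on $K$ and that \eqref{eq:hyp} holds at all $z\in D$ with $\delta(z)<3\eps$.

\subsection*{Step 1: the quadrics}
Let $X$ be the set of pairs $H=(p,\nu)$, with $p\in\partial D$ and $|\nu|=1$, for which the hyperplane $\{z:\langle z-p,\nu\rangle=0\}$ misses $D$. This is equivalent to $|\langle z-p,\nu\rangle|\ge\delta(z)$ for all $z\in D$, which is a closed condition, so $X$ is compact. For $H=(p,\nu)\in X$ put
\[
 v_H(z)=\langle z-p,\nu\rangle\,\nu,\qquad
 r_H(z)=\eps^2(5+|z|^2)-|v_H(z)|^2 .
\]
Then
\begin{equation}\label{eq:der}
 \partial r_H(z)w=\langle w,\eps^2z-v_H(z)\rangle,\qquad
 r_H''(z;w)=2\bigl(\eps^2|w|^2-|\langle w,\nu\rangle|^2\bigr).
\end{equation}
By weak linear convexity we may take $p\in P(z)$, and then $|v_H(z)|\le|z-p|=\delta(z)$. Hence
\begin{equation}\label{eq:min}
 \min_{H\in X}|v_H(z)|=\delta(z),\qquad z\in\overline D.
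\end{equation}
In particular, every $r_H$ is negative on $K$. Moreover, for $z\in D$,
\begin{equation}\label{eq:foot}
 |v_H(z)|=\delta(z)\quad\Longrightarrow\quad z-v_H(z)\in P(z).
\end{equation}
Indeed, the point $z-v_H(z)$ lies on the hyperplane, hence outside $D$, and it is at distance $\delta(z)$ from $z$, hence in $\overline D$.

\subsection*{Step 2: choosing finitely many}
Let $B$ be the set of points $z\in\overline D$ such that
\begin{itemize}
\item[(a)] $\delta(z)\le2\eps$, or
\item[(b)] there are $H,H'\in X$ with $r_H(z)\ge0$, $r_{H'}(z)\ge0$ and $|v_H(z)-v_{H'}(z)|\ge\eps^2$.
\end{itemize}
Then $B\supset\partial D$, and $B$ is compact because $\overline D$ and $X$ are. We claim that the open sets $\{r_H>0\}$, $H\in X$, cover $B$.

Suppose that $z\in B$ lies in none of them. By \eqref{eq:min}, $\delta(z)^2\ge\eps^2(5+|z|^2)$. So $z\in D$ and (a) fails. For $H,H'$ as in (b) we have
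\[
 \delta(z)^2\le|v_H(z)|^2\le\eps^2(5+|z|^2)\le\delta(z)^2,
\]
and the same for $H'$. Thus equality holds throughout, and $\delta(z)^2<6\eps^2$. Now \eqref{eq:foot} and \eqref{eq:hyp} give
\[
 |v_H(z)-v_{H'}(z)|\le\diam P(z)\le\delta(z)^2/6<\eps^2,
\]
contrary to (b). This proves the claim.

Choose a finite subcover, given by $H_j=(p_j,\nu_j)$ for $1\le j\le m$, and write $r_j=r_{H_j}$, $v_j=v_{H_j}$.

\subsection*{Step 3: the domain}
Let $\chi(t)=te^{-1/t}$ for $t>0$ and $\chi(t)=0$ for $t\le0$. This function is $C^\infty$ and convex, and $\chi,\chi'>0$ on $(0,\infty)$. Put
\[
 F=\sum_{j=1}^m\chi(r_j)\in C^\infty(\C^n).
\]
Then $F=0$ on $K$ and $F>0$ on $B$. By Sard's theorem, $F$ has a regular value $s$ with $0<s<\min_BF$. Let $G$ be the component of $\{F<s\}$ that contains $K$. It has $C^\infty$ boundary, near which $F-s$ is a defining function. The connected set $\overline G$ meets $D$ and misses $B\supset\partial D$. Therefore $\overline G\subset D\setminus B$.

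\subsection*{Step 4: strong linear convexity}
Let $z\in\partial G$, $|w|=1$ and $\partial F(z)w=0$. The set $J=\{j:r_j(z)>0\}$ is nonempty, since $F(z)=s>0$. For $j\in J$ put $a_j=\chi'(r_j(z))>0$, and form the weighted mean
\[
 v=\frac{\sum_{j\in J}a_jv_j(z)}{\sum_{j\in J}a_j}.
\]
By \eqref{eq:der}, the equation $\partial F(z)w=0$ says that $\langle w,v\rangle=\eps^2\langle w,z\rangle$.

Let $j\in J$. Since (a) fails at $z$, we have $|v_j(z)|\ge\delta(z)>2\eps$. Since (b) fails at $z$, we have $|v_j(z)-v_k(z)|<\eps^2$ for all $k\in J$, and so $|v_j(z)-v|<\eps^2$. As $v_j(z)$ is a complex multiple of the unit vector $\nu_j$, it follows that
\[
 2\eps\,|\langle w,\nu_j\rangle|
 \le|\langle w,v_j(z)\rangle|
 \le|v_j(z)-v|+\eps^2|z|<2\eps^2 .
\]
Thus $|\langle w,\nu_j\rangle|<\eps$ for every $j\in J$. By the chain rule, $\chi''\ge0$ and \eqref{eq:der},
\[
 F''(z;w)\ge\sum_{j\in J}a_j\,r_j''(z;w)
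 =2\sum_{j\in J}a_j\bigl(\eps^2-|\langle w,\nu_j\rangle|^2\bigr)>0 .
\]
This is \eqref{eq:slc}. Theorems~\ref{thm:crit} and~\ref{thm:main} are proved. \qed

\section{Two further cases}

\begin{corollary}
Let $D\subset\C^n$ be a $\C$-convex domain with $C^1$ boundary, contained in a ball of radius $R$. The conclusion of Theorem~\ref{thm:main} holds in each of the following cases.
\begin{itemize}
\item[(i)] The outward unit normal $N$ has a modulus of continuity $\omega$ with
\[
 \limsup_{t\to0^+}\frac{\omega(t)^2}{t}<\frac1{6R}.
\]
\item[(ii)] There is $\rho>0$ such that every point of $\partial D$ lies on the boundary of an open ball of radius $\rho$ contained in $D$.
\end{itemize}
\end{corollary}

\begin{proof}
We check \eqref{eq:hyp}. In case (i), let $p,q\in P(z)$ be distinct and put $t=|p-q|\le2\delta(z)$. As in Section~\ref{sec:reduction}, $t\le\delta(z)\omega(t)$. Hence $t\le\delta(z)^2\omega(t)^2/t\le\delta(z)^2/(6R)$ when $\delta(z)$ is small.

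In case (ii), let $z\in D$, $\delta(z)<\rho$ and $p\in P(z)$. The interior ball at $p$ has centre $p-\rho N(p)$, while $z=p-\delta(z)N(p)$. So the interior ball contains the closed ball of radius $\delta(z)$ about $z$, except for the point $p$. Hence $P(z)=\{p\}$.
\end{proof}

Case (i) contains Gupta's theorem \cite{Gu}, in which the upper limit is $0$. Case (ii) gives $C^\infty$ strongly linearly convex approximating domains under the hypothesis for which Jacquet \cite{J08} obtained $C^1$ ones. We make no claim about arbitrary $C^{1,\alpha}$ boundaries with $\alpha\le1/2$, or about Aizenberg's question in general.

\begin{thebibliography}{9}

\bibitem{APS}
M.~Andersson, M.~Passare and R.~Sigurdsson,
\emph{Complex Convexity and Analytic Functionals},
Progress in Mathematics 225, Birkh\"auser, Basel, 2004.

\bibitem{Ed}
A.~Edigarian,
\emph{Strongly linearly convex exhaustion of $\C$-convex domains with $C^{1,\alpha}$ boundary},
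arXiv:2607.26696 (2026).

\bibitem{Ed2}
A.~Edigarian,
\emph{Pentablock and hexablock are Lempert domains},
arXiv:2611.39953 (2026).

\bibitem{Gh}
M.~Ghomi,
\emph{Optimal smoothing for convex polytopes},
Bull. London Math. Soc. \textbf{36} (2004), 483--492.

\bibitem{Gu}
N.~Gupta,
\emph{Strongly linearly convex exhaustion of a class of $\C$-convex domains},
arXiv:2609.35474 (2026).

\bibitem{J06}
D.~Jacquet,
\emph{$\C$-convex domains with $C^2$ boundary},
Complex Var. Elliptic Equ. \textbf{51} (2006), 303--312.

\bibitem{J08}
D.~Jacquet,
\emph{On complex convexity},
Ph.D. thesis, Stockholm University, 2008.

\bibitem{NT}
N.~Nikolov and P.~J.~Thomas,
\emph{``Convex'' characterization of linearly convex domains},
Math. Scand. \textbf{111} (2012), 179--186.

\bibitem{PZ}
P.~Pflug and W.~Zwonek,
\emph{Exhausting domains of the symmetrized bidisc},
Ark. Mat. \textbf{50} (2012), 397--402.

\end{thebibliography}

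\end{document}
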